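\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand\dd{\,\mathrm{d}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\MM{{\cal M}}
\newcommand\cut[1]{\|#1\|_{\square}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Subgraphs and girth of $k$-common graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is $k$-common if, among all $k$-edge-colorings of a large complete graph, the random one has asymptotically the fewest monochromatic copies of $G$. Such a graph cannot contain $K_4$, and it cannot have odd girth if $k\ge3$. We show that there are no other restrictions on its subgraphs and girth: if $g$ is even or $k=2$, then every $K_4$-free graph with no cycle shorter than $g$ is an induced subgraph of a $k$-common graph with girth $g$ and arbitrarily high connectivity. In particular, for every $k$ there are $k$-common graphs whose girth, chromatic number and connectivity are all arbitrarily large. This answers a question of Kr\'al', Volec and Wei and of Ko and Lee.
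\end{abstract}

\section{Introduction}
\label{sec:intro}

By Ramsey's Theorem, monochromatic copies of a fixed graph $G$ cannot be avoided in a $k$-edge-coloring of a large complete graph $K_n$. The Ramsey multiplicity problem, which goes back to Goodman~\cite{Goo59}, asks how few of them there can be. A uniformly random coloring has about $k^{1-\|G\|}n^{|G|}$ labeled monochromatic copies of $G$, where $|G|$ is the number of vertices of $G$ and $\|G\|$ is the number of its edges. The graph $G$ is \emph{$k$-common} if no coloring does asymptotically better. This paper answers the following question: \emph{Which graphs can appear inside a $k$-common graph?}

Goodman showed that the triangle is $2$-common. Erd\H{o}s~\cite{Erd62} conjectured the same for all complete graphs and Burr and Rosta~\cite{BurR80} for all graphs, but counterexamples were found by Thomason~\cite{Tho89} and Sidorenko~\cite{Sid89}. Two general obstructions are now known. First, Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite[Theorems 12 and 13]{JagST96} proved that a graph containing $K_4$ is not $k$-common for any $k\ge2$. Second, Kr\'al', Noel, Norin, Volec and Wei~\cite[Theorem 3]{KraNNVW22} proved that a graph of odd girth is not $k$-common for any $k\ge3$; the case of girth three is due to Cummings and Young~\cite{CumY11}.

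Constructions have been harder to come by. A $2$-common graph with chromatic number four was found only in 2012~\cite{HatHKNR12}. The first non-bipartite $k$-common graphs for $k\ge3$ were given in~\cite{KraNNVW22}; they consist of a large complete bipartite graph with pendant $5$-cycles. Kr\'al', Volec and Wei~\cite{KraVW25} then obtained connected $k$-common graphs of every chromatic number by joining a graph of sufficiently large girth to a complete bipartite graph by a long path. They also sketched why the disjoint union of a graph of girth four and a large complete bipartite graph is $2$-common. Ko and Lee~\cite{KoL23} added high connectivity for $k=2$ by repeated reflections. The graphs in these three papers all contain many $4$-cycles. Both~\cite[Section 7]{KraVW25} and~\cite[Question 3.1]{KoL23} ask whether a $2$-common graph can have large girth together with large chromatic number and connectivity.

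We prove that the two obstructions above are the only ones.

\begin{theorem}
\label{thm:main}
Let $k\ge2$, $r\ge1$ and $g\ge3$ be integers. The following are equivalent for every graph $H$.
\begin{itemize}
\item[(a)] $H$ is a subgraph of a $k$-common graph with girth $g$.
\item[(b)] $H$ is an induced subgraph of an $r$-connected $k$-common graph $G$ with girth $g$ and chromatic number $\max\{\chi(H),\chi(C_g)\}$.
\item[(c)] $H$ is $K_4$-free, $H$ has no cycle shorter than $g$, and $g$ is even or $k=2$.
\end{itemize}
Moreover, the graph $G$ in (b) can be chosen with maximum degree at most $C$ and with at most $C|H|$ vertices, where $C$ depends only on $k$, $r$, $g$ and the maximum degree of $H$.
\end{theorem}

Clearly (b) implies (a), and (a) implies (c) by the results quoted above. Our task is to show that (c) implies (b). The cases $g=3$ and $g=4$ give the following characterization.

\begin{corollary}
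\label{cor:sub}
The subgraphs of $2$-common graphs are exactly the $K_4$-free graphs. For every $k\ge3$, the subgraphs of $k$-common graphs are exactly the triangle-free graphs.
\end{corollary}

Applying Theorem~\ref{thm:main} to an $\ell$-chromatic graph of large girth~\cite{Erd59} answers the question from~\cite{KraVW25,KoL23}, for any number of colors.

\begin{corollary}
\label{cor:girth}
For all integers $k,\ell\ge2$, $r\ge1$ and $g\ge3$, there is an $r$-connected $\ell$-chromatic $k$-common graph with girth at least $g$.
\end{corollary}

Like~\cite{KraNNVW22,KraVW25}, we treat colorings close to the random one and colorings far from it separately. Those papers use a complete bipartite subgraph, which is not available when $g>4$. A natural substitute would be a graph of large girth and large average degree that is \emph{Sidorenko}, i.e., whose density in any host graph of edge density $p$ is at least its density in the random graph of edge density $p$. We do not know such a graph, and a counterexample to Sidorenko's Conjecture that all bipartite graphs have this property has recently been announced~\cite{OAI26}. We show in Section~\ref{sec:bip} that an approximate version can be achieved; the terminology is explained in Section~\ref{sec:prelim}.

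\begin{theorem}
\label{thm:bip}
For every $r\in\NN$, there exists $d_0\ge3$ such that the following holds for all integers $d\ge d_0$ and $g\ge3$, all $p_0,\eta\in(0,1)$ and all sufficiently large $n$. There is an $r$-connected bipartite graph $B$ with girth larger than $g$, maximum degree at most $d$, at most $n$ vertices in each part and at least $(d-1)n$ edges such that
\[t(B,W)\ge e^{-\eta n}p^{\|B\|}\]
for every bigraphon $W$ with density $p\ge p_0$.
\end{theorem}

The proof of Theorem~\ref{thm:bip} rests on the second moment argument of Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GalSV15} for spin systems on random regular bipartite graphs. The loss of $e^{-\eta n}$ is paid for by linearly many short even cycles. To measure their contribution, we prove in Section~\ref{sec:local} a local estimate in the spirit of Lov\'asz~\cite{Lov11} and of Fox and Wei~\cite{FoxW17}. Its main feature is that its range of validity depends on the maximum degree of the graph and not on its size. The two ingredients are combined in Section~\ref{sec:main}.

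\section{Preliminaries}
\label{sec:prelim}

This section introduces our notation and collects several standard tools. We write $[k]=\{1,\ldots,k\}$. All subsets of $[0,1]$ and all functions are measurable, and $|A|$ is the measure of $A\subseteq[0,1]$. Graphs are finite and simple unless stated otherwise. We use the language of graph limits~\cite{Lov12}.

A \emph{kernel} is a bounded symmetric function $U:[0,1]^2\to\RR$, and a \emph{graphon} is a kernel with values in $[0,1]$. Given a graph $G$ and bounded functions $f_v:[0,1]\to\RR$, $v\in V(G)$, which we call \emph{weights}, we set
\[t(G,U;f)=\int_{[0,1]^{V(G)}}\prod_{v\in V(G)}f_v(x_v)\prod_{uv\in E(G)}U(x_u,x_v)\dd x.\]
We write $t(G,U)$ if all weights are equal to one. The \emph{density} of $U$ is its integral. A graph $G$ is $k$-common if and only if
\[t(G,W_1)+\cdots+t(G,W_k)\ge k^{1-\|G\|}\]
for all graphons $W_1,\ldots,W_k$ that sum to one; see~\cite[Section 2]{KraNNVW22}.

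A \emph{bigraphon} is any function $W:[0,1]^2\to[0,1]$. If $B$ is a bipartite graph with a designated first part, then $t(B,W)$ is defined as above, with the vertices of the first part used in the first coordinate. If $S$ and $Y$ have positive measure, then $W[S,Y]$ is the restriction of $W$ to $S\times Y$. We regard it as a bigraphon by normalizing the measures on $S$ and $Y$ and identifying each of them with $[0,1]$. If $W$ is a graphon, then so is $W[Y]=W[Y,Y]$.

The \emph{cut norm} of a bounded function $U:[0,1]^2\to\RR$ is $\cut{U}=\sup_{S,T}|\int_{S\times T}U|$. If $|f|,|f'|\le1$, then
\begin{equation}
\left|\int f(x)U(x,y)f'(y)\dd x\dd y\right|\le4\cut{U}.\label{eq:cut}
\end{equation}
A kernel is also a compact self-adjoint operator on $L_2[0,1]$, and its cut norm is at most its operator norm.

\begin{proposition}
\label{prop:path}
Let $s\ge2$ be an integer, $\lambda\ge0$, and $R$ a kernel with $t(C_{2s},R)\le\lambda^{2s}$. Then the operator norm of $R$ is at most $\lambda$. Moreover, if $j\ge s$ and $|f_1|,\ldots,|f_{j-1}|\le1$, then the function
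\[Q(x_0,x_j)=\int\prod_{i=1}^{j}R(x_{i-1},x_i)\prod_{i=1}^{j-1}f_i(x_i)\dd x_1\cdots\dd x_{j-1}\]
satisfies $\|Q\|_2\le\lambda^j$.
\end{proposition}

\begin{proof}
The density $t(C_{2s},R)$ is the sum of the $2s$-th powers of the eigenvalues of $R$~\cite[Section 7.5]{Lov12}. Hence, the Schatten $q$-norm of $R$ is at most $\lambda$ for every $q\in[2s,\infty]$. The norm $\|Q\|_2$ is the Schatten $2$-norm of the operator $Rf_1R\cdots f_{j-1}R$, where each $f_i$ acts by multiplication. By H\"older's Inequality for Schatten norms~\cite[Theorem 2.8]{Sim05}, it is at most the $j$-th power of the Schatten $2j$-norm of $R$.
\end{proof}

We use Szemer\'edi's Regularity Lemma in the following standard analytic form; see~\cite{KomS96} and~\cite[Chapter 9]{Lov12}. The usual energy increment proof applies to several functions at once and does not use symmetry.

\begin{lemma}
\label{lm:reg}
For all $k\in\NN$ and $\eps>0$, there exists $m_0$ such that the following holds for any bigraphons $W_1,\ldots,W_k$. There is a partition of $[0,1]$ into sets $A_1,\ldots,A_m$ of equal measure, $1/\eps\le m\le m_0$, such that all but at most $\eps m^2$ pairs $(a,b)\in[m]^2$ are \emph{regular}, i.e., each $W_i[A_a,A_b]$ differs from its density by at most $\eps$ in the cut norm.
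\end{lemma}

The next lemma is a well-known consequence; see~\cite{ConF12} for the case of one graph.

\begin{lemma}
\label{lm:subset}
For all $k\in\NN$ and $\eps>0$, there exists $\beta_0\in(0,1)$ such that the following holds. For any graphons $W_1,\ldots,W_k$ and any set $T$ of positive measure, there is $Y\subseteq T$ with $|Y|\ge\beta_0|T|$ such that each $W_i[Y]$ is within $\eps$ of a constant in the cut norm.
\end{lemma}

\begin{proof}
We may assume that $T=[0,1]$. Apply Lemma~\ref{lm:reg} with a parameter $\eps'\le\eps/3$. Label each pair of distinct parts by its $k$ densities, rounded down to multiples of $\eps/3$. If $\eps'$ is small enough, then the theorems of Tur\'an and Ramsey yield $\lceil3/\eps\rceil$ parts such that all pairs of distinct parts among them are regular and have the same label. Let $Y$ be their union. The diagonal pairs, the rounding and the regularity errors each contribute at most $\eps/3$ to the cut norm.
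\end{proof}

We conclude this section with a simple form of the cluster expansion. A \emph{polymer} in a graph $G$ is a connected subgraph with at least one edge; it need not be induced. Suppose that every polymer $K$ is given a real number $w(K)$, its \emph{activity}. We define
\[\Xi=\sum_{E\subseteq E(G)}\ \prod_{K}w(K),\qquad\theta_v=\sum_{K\ni v}2^{|K|}|w(K)|\qquad\mbox{and}\qquad\theta=\max_{v\in V(G)}\theta_v,\]
where the product is over the components $K$ of $(V(G),E)$ that have an edge. The proof of the following lemma is the inductive argument of Dobrushin~\cite{Dob96}.

\begin{lemma}
\label{lm:polymer}
If $\theta\le1/2$, then $\Xi>0$ and $\left|\log\Xi-\sum_Kw(K)\right|\le2\theta\sum_v\theta_v$.
\end{lemma}

\begin{proof}
Let $\Xi(A)$ be the analogous sum for the subgraph induced by $A\subseteq V(G)$. We show by induction on $|A|$ that $\Xi(A)>0$ and that $\Xi(A)/\Xi(A-v)$ differs from one by at most $\theta_v$ for every $v\in A$. Considering the component of $v$ gives
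\[\frac{\Xi(A)}{\Xi(A-v)}=1+\sum_{K:\ v\in V(K)\subseteq A}w(K)\,\frac{\Xi(A\setminus V(K))}{\Xi(A-v)}.\]
By induction, the last fraction is a product of $|K|-1$ factors, each within $2\theta\le1$ of one. It is therefore at most $2^{|K|}$, which completes the induction. It also differs from one by at most $(1+2\theta)^{|K|-1}-1\le\theta2^{|K|}$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$, we obtain
\[\Bigl|\log\frac{\Xi(A)}{\Xi(A-v)}-\sum_{K:\ v\in V(K)\subseteq A}w(K)\Bigr|\le\theta_v^2+\theta\theta_v\le2\theta\theta_v.\]
The lemma follows by removing the vertices of $G$ one at a time.
\end{proof}

\begin{lemma}
\label{lm:tail}
Fix $D,q\in\NN$ and $\Lambda\ge1$, and let $\eps>0$ be sufficiently small. Let $G$ be a graph with maximum degree at most $D$. For each edge $uv$, arbitrarily oriented, let $U_{uv}:[0,1]^2\to[-\Lambda,\Lambda]$ satisfy $\cut{U_{uv}}\le\eps$. Suppose that
\[w(K)=\int\prod_{v\in V(K)}f^K_v(x_v)\prod_{uv\in E(K)}U_{uv}(x_u,x_v)\dd x\]
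for every polymer $K$, where $|f^K_v|\le\Lambda$. Then every vertex $v$ satisfies
\[\sum_{K\ni v,\ \|K\|>2D^2q}2^{|K|}|w(K)|=O(\eps^q)\qquad\mbox{and}\qquad\theta_v=O(\eps).\]
Furthermore,
\begin{equation}
\int\prod_{uv\in E(G)}\bigl(1+U_{uv}(x_u,x_v)\bigr)\dd x\ge e^{-O(\eps)|G|}.\label{eq:count}
\end{equation}
The bound on $\eps$ and the implicit constants depend only on $D$, $q$ and $\Lambda$.
\end{lemma}

\begin{proof}
A polymer $K$ with $j$ edges has at most $2j$ vertices, and a greedy choice gives an induced matching in $K$ with at least $j/(2D^2)$ edges. When the variables outside the matching are fixed, the integral splits into a product over the edges of the matching. Hence, \eqref{eq:cut} gives $|w(K)|\le\Lambda^{3j}(4\eps)^{\lceil j/(2D^2)\rceil}$. At most $D^{2j}$ polymers with $j$ edges contain $v$, since each is traced by a closed walk of length $2j$ from $v$. So the first sum is at most
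\[\sum_{j>2D^2q}\left(4D^2\Lambda^3(4\eps)^{1/(2D^2)}\right)^j=O(\eps^q).\]
The remaining polymers containing $v$ are bounded in number and have activity $O(\eps)$, so $\theta_v=O(\eps)$. Finally, the left side of \eqref{eq:count} is $\Xi$ for the choice $f^K_v=1$, and Lemma~\ref{lm:polymer} applies.
\end{proof}

\section{Graphons close to a constant}
\label{sec:local}

In this section, we estimate the densities of graphs of bounded degree in nearly constant graphons. Fix an integer $s\ge2$ and a real $p_0\in(0,1)$. For a graphon $W$ with density $p\ge p_0$, we define
\[\rho(x)=\frac1p\int W(x,y)\dd y\qquad\mbox{and}\qquad R(x,y)=\frac{W(x,y)}{p}-\rho(x)\rho(y).\]
Observe that $0\le\rho\le p_0^{-1}$, $\int\rho=1$, $|R|\le p_0^{-2}$, and $\int R(x,y)\dd y=0$ for every $x$. We set
\[\lambda(W)=\left(\|\rho-1\|_2^2+t(C_{2s},R)\right)^{1/(2s)}\qquad\mbox{and}\qquad b(W)=t(C_{2s-1},R).\]
The parameter $\lambda(W)$ measures how far $W$ is from being constant. For every constant $q$, we have
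\begin{equation}
\lambda(W)^{2s}=O(\cut{W-q}),\label{eq:lambdacut}
\end{equation}
with the implicit constant depending only on $s$ and $p_0$. Indeed, $\cut{W-p}\le2\cut{W-q}$ and $\|\rho-1\|_1\le2\cut{W-p}/p$. Hence, both $\|\rho-1\|_2^2$ and $\cut{R}$ are $O(\cut{W-q})$, and $t(C_{2s},R)=O(\cut{R})$ by \eqref{eq:cut}.

The next lemma shows that a single connected graph, the cycle $C_{2s-1}$, can contribute more than $O(\lambda^{2s})$ to our expansions. Its proof is the only place where $K_4$-freeness is used.

\begin{lemma}
\label{lm:signed}
Let $K$ be a connected $K_4$-free graph with at least one edge and no cycle shorter than $2s-1$, and let $\Lambda\ge1\ge\lambda\ge0$. Let $R$ be a kernel such that $|R|\le\Lambda$, $t(C_{2s},R)\le\lambda^{2s}$ and $\int R(x,y)\dd y=0$ for every $x$. Let $f$ be weights with $|f_v|\le\Lambda$ and $\|f_v-1\|_2\le\Lambda\lambda^s$, and set $w=t(K,R;f)$. The following holds with implicit constants depending only on $K$, $s$ and $\Lambda$.
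\begin{itemize}
\item[(i)] If $K=C_{2s-1}$, then $w=O(\lambda^s)$ and $w=t(C_{2s-1},R)+O(\lambda^{2s})$.
\item[(ii)] If $K=C_{2s}$, then $w=t(C_{2s},R)+O(\lambda^{2s+1})$.
\item[(iii)] If $K\ne C_{2s-1}$, then $w=O(\lambda^{2s})$.
\item[(iv)] If $K\ne C_{2s}$, $K$ has no cycle shorter than $2s$, and any two of its $2s$-cycles are disjoint and not joined by an edge, then $w=O(\lambda^{2s+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with two bounds that hold for any bounded weights. A cycle of length $\ell\ge2s$ splits into two paths with at least $s$ edges each. By Proposition~\ref{prop:path} and the Cauchy--Schwarz Inequality, its weighted density is $O(\lambda^\ell)$. For $\ell=2s-1$, we can apply the proposition to one of the two paths, which gives $O(\lambda^s)$. If the variables outside an induced subgraph of $K$ are fixed, then the edges leaving the subgraph turn into bounded weights. We conclude the following.
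\begin{itemize}
\item[$(*)$] If $K$ contains a cycle, then $w=O(\lambda^s)$. If $K$ has an induced $\ell$-vertex subgraph whose components are cycles of length at least $2s$, then $w=O(\lambda^\ell)$.
\end{itemize}
We now distinguish three cases.

\emph{The graph $K$ is a cycle of length $\ell$.} Replace the weights by one, one at a time. Replacing $f_v$ changes the density by an integral $\int(f_v(x)-1)R(x,y)Q(x,y)\dd x\dd y$, where $Q$ comes from a weighted path with $\ell-1\ge s$ edges. This integral is $O(\lambda^{s}\lambda^{\ell-1})$ by Proposition~\ref{prop:path}. Together with $(*)$, this proves (i) and (ii), and also (iii) and (iv) for cycles.

\emph{The graph $K$ has a leaf $u$.} Integrating over $x_u$ multiplies the weight of the neighbor of $u$ by the function $\varphi_u=Rf_u=R(f_u-1)$. It satisfies
\[\|\varphi_u\|_\infty=O(\lambda^s),\qquad\|\varphi_u\|_2=O(\lambda^{s+1})\qquad\mbox{and}\qquad\int\varphi_u=0.\]
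If $K$ is a single edge $uu'$, then $w=\int(f_{u'}-1)\varphi_u=O(\lambda^{2s+1})$. If $K$ is any other tree, then it has a second leaf $u'$, which is not adjacent to $u$, and $w=O(\|\varphi_{u'}\|_\infty\|\varphi_u\|_2)=O(\lambda^{2s+1})$. If $K$ contains a cycle, then we apply $(*)$ to $K-u$, where one of the weights is now $O(\lambda^s)$. We get $w=O(\lambda^{2s})$ in general, and $w=O(\lambda^{3s})$ if $K$ has no cycle shorter than $2s$.

\emph{The graph $K$ has minimum degree at least two and is not a cycle.} The cycle space of $K$ has dimension at least two and is generated by induced cycles, so $K$ has two distinct induced cycles. Under the assumptions of (iv), either one of them is longer than $2s$, or their union is an induced subgraph with two components. In both cases, (iv) follows from $(*)$. Statement (iii) also follows from $(*)$ unless the girth of $K$ is $2s-1$.

It remains to prove (iii) when $K$ has a cycle $C=c_0c_1\cdots c_{2s-2}$. This cycle is induced and $K\ne C$, so we may assume that $y_0=c_0$ has a neighbor $y_1$ outside $C$. Extend $y_0y_1$ to a non-backtracking walk $y_0y_1\cdots y_s$, which is a path because $s<2s-1$.

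Suppose that $j\in[s-1]$, that $y_1,\ldots,y_j$ lie outside $C$, and that $y_jc_i$ is an edge other than $y_1c_0$. Then $K$ has a cycle of length $j+1+h$, where $h\le s-1$ is the distance between $c_0$ and $c_i$ on $C$. This forces $j=h=s-1$. It follows that the set $I'=\{y_1,\ldots,y_{s-1}\}$ is disjoint from $C$, and that the only possible edges between $I'$ and $C$ are $y_1c_0$, $y_{s-1}c_{s-1}$ and $y_{s-1}c_s$. The last two cannot both be present: they would create a triangle if $s\ge3$ and a copy of $K_4$ if $s=2$. By symmetry, we may assume that $y_{s-1}c_{s-1}$ is not an edge. Then no edge joins $I'$ and $I=\{c_1,\ldots,c_{s-1}\}$.

Let $Q$ be the product of the weights of the vertices in $I$ and of the factors $R$ for all edges incident with $I$, integrated over the variables indexed by $I$. Define $Q'$ in the same way for $I'$. Both are functions of the variables outside $I\cup I'$, and $w=O(\int|QQ'|)=O(\|Q\|_2\|Q'\|_2)$. By the girth assumption, no chord of the path $c_0c_1\cdots c_s$ is incident with $I$. Hence, once all variables of $Q$ except for $x_{c_0}$ and $x_{c_s}$ are fixed, Proposition~\ref{prop:path} applies with $j=s$. It follows that $\|Q\|_2=O(\lambda^s)$. The path $y_0y_1\cdots y_s$ gives $\|Q'\|_2=O(\lambda^s)$ in the same way, and so $w=O(\lambda^{2s})$.
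\end{proof}

Let $G$ be a graph and $Z\subseteq V(G)$. We say that $(G,Z)$ is \emph{admissible} if
\begin{itemize}
\item $G$ is $K_4$-free, has minimum degree at least two, and has no cycle shorter than $2s-1$,
\item $G-Z$ has no cycle shorter than $2s$, and
\item any two $2s$-cycles of $G-Z$ are disjoint and not joined by an edge.
\end{itemize}
We can now state the main result of this section. The weights in its second part will be used to attach $G$ to another graph.

\begin{lemma}
\label{lm:local}
For every $D\in\NN$, there exist $\lambda_0\in(0,1)$ and $C\ge1$, depending only on $D$, $s$ and $p_0$, with the following property. Let $(G,Z)$ be admissible, and suppose that $G$ has maximum degree at most $D$. Let $N$ be the number of $2s$-cycles in $G-Z$ and $N'$ the number of $(2s-1)$-cycles in $G$. If $W$ is a graphon with density $p\ge p_0$ and $\lambda=\lambda(W)\le\lambda_0$, then
\begin{equation}
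t(G,W)\ge p^{\|G\|}\exp\left(N'b(W)+(N-C|G|\lambda-C|Z|)\lambda^{2s}\right).\label{eq:localA}
\end{equation}
Moreover, if $h_v:[0,1]\to[0,1]$ are weights such that $h_v=1$ for $v\notin Z$ and $\int h_v\ge p_0/2$ for $v\in Z$, then
\begin{equation}
t(G,W;h)\ge p^{\|G\|}\exp\left((N-C|G|\lambda)\lambda^{2s}-C|Z|\right).\label{eq:localB}
\end{equation}
\end{lemma}

\begin{proof}
We treat both estimates together, taking $h_v=1$ for all $v$ in the case of \eqref{eq:localA}. Implicit constants depend only on $D$, $s$ and $p_0$, and $\lambda_0$ is sufficiently small. Set $\alpha=\|\rho-1\|_2$ and $\tau=t(C_{2s},R)$, so that $\alpha^2+\tau=\lambda^{2s}$.

Let $m_v=\int h_v\rho^{\deg_G(v)}$. Substituting $W(x,y)/p=\rho(x)\rho(y)+R(x,y)$ and expanding the product over the edges, we obtain
\begin{equation}
t(G,W;h)=p^{\|G\|}\cdot\Xi\cdot\prod_{v\in V(G)}m_v,\label{eq:expand}
\end{equation}
where $\Xi$ is defined using the activities
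\[w(K)=t(K,R;f^K)\qquad\mbox{with}\qquad f^K_v=\frac{h_v\rho^{\deg_G(v)-\deg_K(v)}}{m_v}.\]
Since $\rho$ is bounded, $\|\rho^j-1\|_2=O(\alpha)$ for $0\le j\le D$. Hence, $m_v\ge p_0/4$ for every $v$, and all the weights $f^K_v$ are $O(1)$. If $h_v=1$, then $m_v=1+O(\alpha)$ and so $\|f^K_v-1\|_2=O(\lambda^s)$. In this case, we also have $m_v\ge\int\rho^2=1+\alpha^2$, because $\deg_G(v)\ge2$ and $\|\rho\|_2\ge1$. There are at least $2sN$ vertices outside $Z$, so
\begin{equation}
\sum_{v\notin Z}\log m_v\ge N\alpha^2.\label{eq:mv}
\end{equation}

Call a polymer \emph{large} if it has more than $2D^2(2s+1)$ edges and \emph{small} otherwise. Each vertex lies in $O(1)$ small polymers. Since $\cut{R}\le\lambda$, Lemma~\ref{lm:tail} shows that $\theta=O(\lambda)$ and that large polymers contribute $O(\lambda^{2s+1})$ to each $\theta_v$. By parts (ii) and (iv) of Lemma~\ref{lm:signed}, a small polymer disjoint from $Z$ has activity $\tau+O(\lambda^{2s+1})$ if it is a $2s$-cycle and $O(\lambda^{2s+1})$ otherwise. Thus, the polymers that are large or disjoint from $Z$ contribute
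\[N\tau+O(|G|\lambda^{2s+1})\ \mbox{ to }\ \sum_Kw(K)\qquad\mbox{and}\qquad O(|G|\lambda^{2s})\ \mbox{ to }\ \sum_v\theta_v.\]
It remains to consider the $O(|Z|)$ small polymers that meet $Z$.

For general weights, each of them has activity $O(1)$, and Lemma~\ref{lm:polymer} yields
\[\log\Xi=N\tau+O(|G|\lambda^{2s+1}+|Z|).\]
Together with \eqref{eq:expand}, \eqref{eq:mv} and the bound $m_v\ge p_0/4$ for $v\in Z$, this proves \eqref{eq:localB}.

Now suppose that $h_v=1$ for all $v$. Then Lemma~\ref{lm:signed} applies to every small polymer. Each of the $N'$ cycles of length $2s-1$ meets $Z$, and its activity is $b(W)+O(\lambda^{2s})$ and also $O(\lambda^s)$. Every other small polymer has activity $O(\lambda^{2s})$. Hence, $\theta=O(\lambda^s)$ and $\sum_v\theta_v=O(|G|\lambda^{2s}+|Z|\lambda^s)$, and Lemma~\ref{lm:polymer} yields
\[\log\Xi=N'b(W)+N\tau+O(|G|\lambda^{2s+1}+|Z|\lambda^{2s}).\]
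Together with \eqref{eq:expand}, \eqref{eq:mv} and the bound $m_v\ge1$ for $v\in Z$, this proves \eqref{eq:localA}.
\end{proof}

\section{Nearly Sidorenko graphs of large girth}
\label{sec:bip}

In this section, we prove Theorem~\ref{thm:bip}. Fix $d\ge3$, and let $B_n$ be the bipartite multigraph formed by $d$ independent uniformly random perfect matchings between two $n$-element sets $V_1$ and $V_2$.

We view an $m\times m$ matrix $M$ with entries in $[0,1]$ as a bigraphon that is constant on the tiles of an equipartition. In $t(B_n,M)$, parallel edges are counted with multiplicity. Equip $[m]$ with the uniform probability measure, let $d'=d/(d-1)$, and define
\[\|M\|_*=\max\left\{\langle f,Mf'\rangle:\ f,f'\ge0,\ \|f\|_{d'}=\|f'\|_{d'}=1\right\},\]
where $\langle f,Mf'\rangle=m^{-2}\sum_{a,b}f(a)M_{ab}f'(b)$. This is the norm of $M$ as an operator from $L_{d'}$ to $L_d$, and it is at least the density of $M$. The next lemma is essentially due to Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GalSV15}. We include a proof since we need non-symmetric matrices and polynomial error terms.

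\begin{lemma}
\label{lm:moment}
For all square matrices $M$ and $M'$ with entries in $[0,1]$, we have $\|M\otimes M'\|_*=\|M\|_*\|M'\|_*$. If $M$ has order $m$, then
\[\|M\|_*^{dn}\le\EE\,t(B_n,M)\le(n+1)^{2md}\|M\|_*^{dn}.\]
\end{lemma}

\begin{proof}
Product functions show that $\|M\otimes M'\|_*\ge\|M\|_*\|M'\|_*$. For the converse, let $f$ be a function of two variables $x$ and $y$, and let $u=(I\otimes M')f$. Since $d'\le d$, Minkowski's Integral Inequality gives
\[\|(M\otimes I)u\|_d\le\|M\|_*\bigl\|\,\|u\|_{L_{d'}(x)}\bigr\|_{L_d(y)}\le\|M\|_*\bigl\|\,\|u\|_{L_d(y)}\bigr\|_{L_{d'}(x)}\le\|M\|_*\|M'\|_*\|f\|_{d'}.\]

The \emph{type} of a map from an $n$-element set to $[m]$ is the vector $\mu$ of the relative frequencies of its values. There are at most $(n+1)^m$ types. Let $\pi_\mu$ be the probability that a uniformly random map has type $\mu$. For maps $x:V_1\to[m]$ and $y:V_2\to[m]$ of types $\mu$ and $\nu$, let $A_{\mu\nu}$ be the expected product of $M_{x(u)y(v)}$ over the edges $uv$ of one random perfect matching. Writing $f^\mu=\prod_af(a)^{n\mu_a}$, we have
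\[\EE\,t(B_n,M)=\sum_{\mu,\nu}\pi_\mu\pi_\nu A_{\mu\nu}^d\qquad\mbox{and}\qquad\langle f,Mf'\rangle^n=\sum_{\mu,\nu}\pi_\mu\pi_\nu f^\mu(f')^\nu A_{\mu\nu}.\]
Also, $\sum_\mu\pi_\mu(f^\mu)^{d'}=1$ whenever $f\ge0$ and $\|f\|_{d'}=1$. The lower bound follows by applying H\"older's Inequality to the second identity.

For the upper bound, fix $\mu$ and $\nu$, and set $f=(m\mu)^{1/d'}$ and $f'=(m\nu)^{1/d'}$. Then $\|f\|_{d'}=\|f'\|_{d'}=1$. The quantity $\pi_\mu(f^\mu)^{d'}$ is the probability that $n$ independent samples from $\mu$ have type $\mu$, which is at least $(n+1)^{-m}$~\cite[Theorem 11.1.4]{CovT06}. The same holds for $\nu$ and $f'$. Keeping only one term of the second identity, we get
\[\|M\|_*^n\ge(\pi_\mu\pi_\nu)^{1/d}A_{\mu\nu}(n+1)^{-2m/d'}.\]
It remains to raise this inequality to the $d$-th power and to sum over $\mu$ and $\nu$.
\end{proof}

Our matrices may have zero entries, so $\log t(B_n,M)$ is not a Lipschitz function of the matchings. In place of a concentration inequality, we use a tensor product to handle many matrices at once.

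\begin{lemma}
\label{lm:family}
Let $\MM$ be a finite non-empty set of non-zero square matrices with entries in $[0,1]$, and let $\eta>0$. There exists $C$ such that, for all sufficiently large $n$, the following holds with probability at least $n^{-C}$:
\[t(B_n,M)\ge e^{-\eta n}\|M\|_*^{dn}\qquad\mbox{for every }M\in\MM.\]
\end{lemma}

\begin{proof}
Let $X_M=t(B_n,M)/\|M\|_*^{dn}$. Since $t(B_n,M\otimes M')=t(B_n,M)t(B_n,M')$, Lemma~\ref{lm:moment} implies that $X_{M\otimes M'}=X_MX_{M'}$. Let $P$ be the tensor product of all matrices in $\MM$. By Lemma~\ref{lm:moment}, $\EE X_P\ge1$, and $\EE X_P^2=\EE X_{P\otimes P}$ is at most polynomial in $n$. By the Paley--Zygmund Inequality, $X_P\ge1/2$ with probability at least an inverse polynomial in $n$. By Markov's Inequality, $X_M\le e^{\eta n/|\MM|}$ for all $M\in\MM$, except with exponentially small probability. If both events occur, then $X_P=\prod_{M\in\MM}X_M$ gives $X_M\ge\frac12e^{-\eta n+\eta n/|\MM|}\ge e^{-\eta n}$ for every $M\in\MM$.
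\end{proof}

The event in Lemma~\ref{lm:family} may be rare, so we need girth and connectivity with a much smaller probability of failure.

\begin{lemma}
\label{lm:clean}
For every $r\in\NN$, there exists $d_0\ge3$ such that the following holds for all $d\ge d_0$, $g\ge3$ and $\gamma>0$. Except with probability exponentially small in $n$, the multigraph $B_n$ has a simple $r$-connected subgraph with girth larger than $g$ and at least $(d-\gamma)n$ edges.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $g\delta\le1/3$ and $(d+1)g\delta\le\gamma$, and let $n$ be large. Call a cycle \emph{short} if its length is at most $g$; two parallel edges form a cycle of length two. There are at most $(dn)^\ell$ ways to specify a cycle of length $\ell$ together with the matchings that contain its edges. Any $i\le n/2$ distinct edges specified in this way are present with probability at most $(2/n)^i$. Hence, the probability that $B_n$ has $j=\lceil\delta n\rceil$ edge-disjoint short cycles is at most $\bigl(\sum_{\ell\le g}(2d)^\ell\bigr)^j/j!$, which is exponentially small. Otherwise, deleting the edges of a maximal family of edge-disjoint short cycles removes at most $g\delta n$ edges and leaves a simple graph $B'$ with no short cycle.

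We next show that, except with exponentially small probability, at least $2r|A|$ edges of $B_n$ leave every set $A$ with $\delta n\le|A|\le n$. Let $A_1$ be the larger and $A_2$ the smaller of the sets $A\cap V_1$ and $A\cap V_2$, and let $a=|A_1|$. Then $a\ge|A|/2$ and $|A_2|\le\min\{a,n/2\}$. If fewer than $2r|A|$ edges leave $A$, then some $(d-4r)a$ of the $da$ edges at $A_1$ end in $A_2$. For a fixed choice of these edges, this has probability at most $(|A_2|/n)^{(d-4r)a}$. So the probability that such a set $A$ exists for a given $a$ is at most
\[2\left(\frac{en}{a}\right)^{2a}\left(\frac{ed}{4r}\right)^{4ra}\left(\frac an\right)^{2a}2^{-(d-4r-2)a}\le2^{1-a},\]
provided that $d_0$ is large in terms of $r$. Summing over $a\ge\delta n/2$ proves the claim. By passing to complements, we conclude that at least $r|A|$ edges leave every set $A$ with $\delta n\le|A|\le4n/3$.

Starting with $B'$, repeat the following step as long as possible: delete a non-empty set of at most $n$ vertices that has fewer than $r$ neighbors outside itself in the current graph. Let $A$ be the set of vertices deleted up to some moment. Each vertex of $A$ has at most $r-1$ neighbors in $B'$ outside $A$, so at most $(r-1)|A|+g\delta n$ edges of $B_n$ leave $A$. Therefore, $|A|\le4n/3$ implies $|A|\le g\delta n\le n/3$. Since each step deletes at most $n$ vertices, it follows by induction that $|A|\le g\delta n$ throughout. The final graph has at least $dn-(d+1)g\delta n$ edges. It is $r$-connected, since the smallest component left by a cut with fewer than $r$ vertices could be deleted in another step.
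\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Take $d_0$ from Lemma~\ref{lm:clean}. Choose $\delta\in(0,p_0/4)$ such that $(1-2\delta/p_0)^d\ge e^{-\eta/4}$ and $p_0^\delta\ge e^{-\eta/4}$. Choose $\eps\in(0,\delta)$ so small that the left side of \eqref{eq:count} is at least $e^{-\eta|G|/8}$ whenever $G$ has maximum degree at most $d$, $|U_{uv}|\le1/\delta$ and $\cut{U_{uv}}\le\eps/\delta$. Let $m_0$ be given by Lemma~\ref{lm:reg} for $k=1$ and $\eps$. Let $\MM$ be the set of non-zero square matrices of order at most $m_0$ whose entries are multiples of $\delta$ in $[0,1]$. For large $n$, there is an outcome of $B_n$ that satisfies the conclusion of Lemma~\ref{lm:family} with $\eta/4$ and that of Lemma~\ref{lm:clean} with $\gamma=\delta$. Let $B$ be the subgraph given by Lemma~\ref{lm:clean}, with its first part inside $V_1$.

Consider a bigraphon $W$ with density $p\ge p_0$ and a partition $A_1,\ldots,A_m$ given by Lemma~\ref{lm:reg}. Let $q_{ab}$ be the density of $W[A_a,A_b]$. Let $M_{ab}$ be $q_{ab}$ rounded down to a multiple of $\delta$ if the pair $(a,b)$ is regular, and let $M_{ab}=0$ otherwise. The density of $M$ is at least $p-2\delta$, so $M\in\MM$. If $M_{ab}>0$, then $W[A_a,A_b]=q_{ab}(1+U)$ with $|U|\le1/\delta$ and $\cut{U}\le\eps/\delta$. We split the integral $t(B,W)$ according to the parts containing the variables, and apply \eqref{eq:count} to each term that involves only pairs with $M_{ab}>0$. This gives $t(B,W)\ge e^{-\eta n/4}t(B,M)$. Since $B$ is a subgraph of $B_n$, we have $t(B,M)\ge t(B_n,M)$. Hence,
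\[t(B,W)\ge e^{-\eta n/2}(p-2\delta)^{dn}\ge e^{-3\eta n/4}p^{dn}\ge e^{-\eta n}p^{\|B\|},\]
where the last step uses that $\|B\|\ge(d-\delta)n$.
\end{proof}

\section{Embedding into $k$-common graphs}
\label{sec:main}

We need one more lemma, which deals with colorings far from the random one. It finds a color that is unusually dense between two sets and quasirandom on one of them. This replaces the induction on the number of colors used in~\cite{KraNNVW22,KraVW25}.

\begin{lemma}
\label{lm:far}
For all $k\ge2$ and $\eps\in(0,1)$, there exists $\beta>0$ with the following property. Let $W_1,\ldots,W_k$ be graphons that sum to one, and suppose that $\cut{W_i-1/k}>\eps$ for some $i$. Then there are $j\in[k]$ and sets $S$ and $Y$, each of measure at least $\beta$, such that
\begin{itemize}
\item $W_j[Y]$ has density at least $1/(2k)$ and is within $\eps$ of a constant in the cut norm, and
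\item $\int_YW_j(x,y)\dd y\ge(1/k+\beta)|Y|$ for every $x\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\beta_0$ from Lemma~\ref{lm:subset}, and set $\delta=\eps/k$ and $\beta=\beta_0\delta/(8k^2)$. The kernels $U_i=W_i-1/k$ sum to zero, so there are $j\in[k]$ and sets $S_0$ and $T_0$ with $\int_{S_0\times T_0}U_j\ge\delta$. The set $T$ of those $y\in T_0$ that satisfy $\int_{S_0}U_j(x,y)\dd x\ge\delta/2$ has measure at least $\delta/2$. Let $Y\subseteq T$ be given by Lemma~\ref{lm:subset}. Then $|Y|\ge\beta_0\delta/2$ and
\begin{equation}
\int_{S_0\times Y}U_j\ge2\beta|Y|.\label{eq:dense}
\end{equation}
If the density of $W_j[Y]$ is less than $1/(2k)$, then some other $W_{j'}[Y]$ has density at least
\[\frac{1-1/(2k)}{k-1}\ge\frac1k+\frac1{2k^2}.\]
In this case, we replace $j$ by $j'$ and $S_0$ by $Y$. The inequality \eqref{eq:dense} remains valid, because $|Y|/(2k^2)\ge2\beta$. In both cases, the first conclusion now holds. By \eqref{eq:dense}, the set $S$ of those $x\in S_0$ that satisfy $\int_YU_j(x,y)\dd y\ge\beta|Y|$ has measure at least $\beta$.
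\end{proof}

We can now prove our main result. The graph $G$ will have two pieces. The first, $F$, contains $H$ and many short even cycles, and its degrees are bounded independently of $d$. The second, $B$, is given by Theorem~\ref{thm:bip} for a much larger degree $d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that (c) holds. We may assume that $r\ge2$. Let $\Delta$ be the maximum degree of $H$, let $H_0$ be the disjoint union of $H$ and $C_g$, and let $z=|H_0|$. We use the notation of Section~\ref{sec:local} with $s=\lceil g/2\rceil$ and $p_0=1/(2k)$.

\medskip\noindent\emph{Parameters.} We choose the following constants in the order given. All of them, and all implicit constants below, depend only on $k$, $r$, $g$ and $\Delta$.
\begin{itemize}
\item Take $d_0$ from Theorem~\ref{thm:bip}, and set $c=1/(8rsd_0^{2s+1})$ and $D_1=d_0+\Delta+r+2$.
\item Apply Lemma~\ref{lm:local} with $D=D_1$ to get $\lambda_0'$ and $C_1$, and set $\lambda_1=\min\{\lambda_0',c/(6C_1)\}$.
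\item Using \eqref{eq:lambdacut}, choose $\eps\in(0,p_0]$ such that $\lambda(W)\le\lambda_1$ for every graphon $W$ of density at least $p_0$ that is within $\eps$ of a constant in the cut norm.
\item Take $\beta$ from Lemma~\ref{lm:far}, and choose $d\ge d_0$ with $(1+k\beta)^{d-1}\ge ke^24^{D_1}\beta^{-5}$.
\item Apply Lemma~\ref{lm:local} with $D=D_1+d$ to get $\lambda_0''$ and $C_2$. Set $\lambda_2=\min\{\lambda_1,\lambda_0'',c/(10C_2)\}$ and $\eta=c\lambda_2^{2s}/8$.
\end{itemize}
Finally, let $n$ be $z$ times a sufficiently large integer constant, and let $N=\lceil cn\rceil$.

\medskip\noindent\emph{Construction.} Let $B_0$ and $B$ be graphs given by Theorem~\ref{thm:bip} for the degrees $d_0$ and $d$, respectively. In both cases, we use the parameters $r$, $p_0$, $\eta$ and $n$, and require girth larger than $2s$. Let $J$ be the disjoint union of $H_0$ and $N$ cycles of length $2s$. Fix a proper coloring of $J$ with $\max\{\chi(H),\chi(C_g)\}$ colors. In each of $B_0$ and $B$, give the first part color $1$ and the second part color $2$.

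We choose $r(|J|+1)\le4rscn$ vertices of $B_0$, called \emph{ports}, at pairwise distances larger than $2s$. Each part of $B_0$ has at least $n/2$ vertices, and a ball of radius $2s$ has fewer than $d_0^{2s+1}$ vertices. So the ports can be chosen greedily, each in a prescribed part. Let $F$ be obtained from the disjoint union of $B_0$ and $J$ by joining each vertex $v$ of $J$ to $r$ ports whose color differs from that of $v$, using no port twice. Let $G$ be obtained from the disjoint union of $F$ and $B$ by adding a matching between the remaining $r$ ports, chosen to have color $2$, and $r$ vertices in the first part of $B$. Let $Z$ consist of these $r$ ports and the vertices of $H_0$.

The graph $H$ is an induced subgraph of $G$, and $\chi(G)=\max\{\chi(H),\chi(C_g)\}$. The graph $F$ is $r$-connected because $B_0$ is $r$-connected and every other vertex of $F$ has $r$ neighbors in $B_0$. Hence, $G$ is also $r$-connected, as it consists of two $r$-connected graphs joined by a matching of size $r$. We have $|F|\le3n$ and $|G|\le5n=O(|H|)$, and the maximum degrees of $F$ and $G$ are at most $D_1$ and $D_1+d$, respectively.

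A cycle of $G$ that lies in none of $B_0$, $B$ and $J$ contains a path in $B_0$ between two distinct ports. Thus, all cycles of length at most $2s$ lie in $J$. It follows that $G$ has girth $g$, that $(F,Z)$ and $(G,Z)$ are admissible, and that each of $F-Z$ and $G-Z$ has exactly $N$ cycles of length $2s$. We have $|Z|=O(z)$. The number $N'$ of $(2s-1)$-cycles in $G$ is $O(z)$, and it is zero if $g$ is even. It remains to prove that $G$ is $k$-common.

\medskip\noindent\emph{Combining the two pieces.} Let $W$ be a graphon, and let $S$ and $Y$ be sets of positive measure with the following properties: $W[Y]$ has density $p\ge p_0$ and $\lambda=\lambda(W[Y])\le\lambda_1$, the bigraphon $W[S,Y]$ has density $q\ge p_0$, and $\int_YW(x,y)\dd y\ge p_0|Y|/2$ for every $x\in S$. We claim that
\begin{equation}
t(G,W)\ge|S|^n|Y|^{4n}q^{\|B\|}p^{\|F\|}\exp\left(\frac{cn\lambda^{2s}}{2}-\eta n-C_1|Z|\right).\label{eq:glue}
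\end{equation}
To see this, restrict the variables of the first part of $B$ to $S$ and all other variables to $Y$. Once the variables of $B$ are fixed, each edge of the matching gives its port a weight $W(x,\cdot)$ with $x\in S$. The average of this weight over $Y$ is at least $p_0/2$. So \eqref{eq:localB} applies to $F$ and $W[Y]$, and $N-C_1|F|\lambda\ge cn/2$. The resulting bound does not depend on the variables of $B$, and \eqref{eq:glue} follows by applying Theorem~\ref{thm:bip} to $W[S,Y]$.

We next show that every graphon $W$ with density $p\ge p_0$ and $\lambda=\lambda(W)\le\lambda_1$ satisfies
\begin{equation}
t(G,W)\ge p^{\|G\|}\exp\left(N'b(W)+\frac{cn\lambda^{2s}}{4}\right).\label{eq:near}
\end{equation}
If $\lambda\le\lambda_2$, this follows from \eqref{eq:localA}, since $C_2|G|\lambda\le cn/2$ and $C_2|Z|\le cn/4$. Suppose that $\lambda>\lambda_2$. Let $Y=[0,1]$, let $S$ be the set of all $x$ with $\int W(x,y)\dd y\ge p/2$, and let $\mu=1-|S|<1$. The density $q$ of $W[S,Y]$ satisfies
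\[q\ge p\cdot\frac{1-\mu/2}{1-\mu}\ge\frac{p}{\sqrt{1-\mu}}.\]
As $\|B\|\ge2n$, we get $|S|^nq^{\|B\|}\ge p^{\|B\|}$. By the choice of $\eta$, the argument of the exponential in \eqref{eq:glue} is at least $cn\lambda^{2s}/4+\eta n-C_1|Z|$. Since $C_1|Z|+N'b(W)=O(z)$ and $n/z$ is large, \eqref{eq:near} follows.

Now let $W_1,\ldots,W_k$ be graphons that sum to one. We distinguish two cases.

\medskip\noindent\emph{Colorings far from the random one.} Suppose that $\cut{W_i-1/k}>\eps$ for some $i$. Take $j$, $S$ and $Y$ from Lemma~\ref{lm:far}. By the choice of $\eps$, we can apply \eqref{eq:glue} to $W_j$. Using $\|F\|\le2D_1n$, $\|B\|\ge(d-1)n$ and $\eta n+C_1|Z|\le2n$, we obtain
\begin{align*}
t(G,W_j)&\ge\beta^{5n}\left(\frac1k+\beta\right)^{\|B\|}\left(\frac1{2k}\right)^{\|F\|}e^{-2n}\\
&\ge k^{-\|G\|}\left(\beta^5(1+k\beta)^{d-1}4^{-D_1}e^{-2}\right)^n\ge k^{1-\|G\|}.
\end{align*}

\medskip\noindent\emph{Colorings close to the random one.} Suppose that $\cut{W_i-1/k}\le\eps$ for all $i$. Then the density $p_i$ of $W_i$ is at least $p_0$, and $\lambda(W_i)\le\lambda_1$. By \eqref{eq:near},
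\[t(G,W_i)\ge p_i^{\|G\|}e^{\xi_i},\qquad\mbox{where}\qquad\xi_i=N'b(W_i)+\frac{cn\lambda(W_i)^{2s}}{4}.\]
Set $\ell=2s-1$. We claim that
\begin{equation}
\sum_{i\in[k]}p_i^\ell\xi_i\ge0.\label{eq:cancel}
\end{equation}
This is clear if $g$ is even, because then $N'=0$. If $g$ is odd, then $k=2$, and the contributions of the odd cycles in the two colors almost cancel. Let $\rho_i$ and $R_i$ be the functions associated with $W_i$, and let $u=p_1(\rho_1-1)=-p_2(\rho_2-1)$. The identity $W_1+W_2=1$ gives
\[p_1R_1(x,y)+p_2R_2(x,y)=-\frac{u(x)u(y)}{p_1p_2}.\]
The $L_1$-norm of the right side is $O(\|u\|_2^2)=O(\lambda(W_1)^{2s})$. Since $\ell$ is odd and the kernels are bounded, we have
\[p_1^\ell b(W_1)+p_2^\ell b(W_2)=t(C_\ell,p_1R_1)-t(C_\ell,-p_2R_2)=O(\lambda(W_1)^{2s}).\]
As $N'=O(z)$ and $n/z$ is large, this implies \eqref{eq:cancel}.

Finally, let $a=\|G\|/\ell\ge1$. By \eqref{eq:cancel} and convexity,
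\[\sum_{i\in[k]}p_i^\ell e^{\xi_i/a}\ge\sum_{i\in[k]}p_i^\ell\left(1+\frac{\xi_i}{a}\right)\ge\sum_{i\in[k]}p_i^\ell\ge k^{1-\ell}.\]
Using convexity once more, we conclude that
\[\sum_{i\in[k]}t(G,W_i)\ge\sum_{i\in[k]}\left(p_i^\ell e^{\xi_i/a}\right)^a\ge k\cdot k^{-\ell a}=k^{1-\|G\|}.\]
Hence, $G$ is $k$-common.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} determines the subgraphs and the girths of $k$-common graphs, but it does not characterize $k$-common graphs themselves. We close with two more specific problems.

The degrees in our construction come from the Regularity Lemma and are enormous. They must grow at least linearly with $k$. Indeed, split the vertices of $K_n$ into two halves, use one color between the halves, and use the other colors at random inside them. This coloring shows that a connected non-bipartite $k$-common graph $G$ satisfies
\[(\|G\|-1)\log\frac{k}{k-1}\ge(|G|-1)\log2.\]

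\begin{problem}
Are there connected non-bipartite $k$-common graphs with average degree $O(k)$?
\end{problem}

The second problem is the limiting case of Theorem~\ref{thm:main}. By~\cite[Theorem 2]{KraNNVW22}, the graphs that are $k$-common for all $k$ are the Sidorenko graphs. Our graph $G$ depends on $k$ even when $H$ is bipartite, since Theorem~\ref{thm:bip} needs a lower bound on the density.

\begin{problem}
Is every bipartite graph with girth $g$ a subgraph of a Sidorenko graph with girth $g$?
\end{problem}

\end{document}
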